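\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\E}{{\bf E}}
\newcommand{\Nm}{{\rm Nm}\,}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gp}{\mathfrak p}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Salem numbers, primes and projective $K3$ surfaces]{Salem numbers, patterns of primes and automorphisms of projective $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Salem number of degree $14$ is known to be the dynamical degree of an automorphism of a non-projective $K3$ surface. We prove that infinitely many of them occur on no projective $K3$ surface. Under Schinzel's hypothesis, we also answer Bayer-Fluckiger's question on degree $10$ in the negative. The main tool is a theorem on simultaneous prime values, up to fixed factors, of linear maps to several number fields. It does not require the finite complexity hypothesis of Green--Tao--Ziegler and Kai, and it also has an application to the Hasse principle for norm equations.
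\end{abstract}

\maketitle

\section{Introduction}

An automorphism $T$ of a compact K\"ahler surface $\mathcal X$ acts on $H^2(\mathcal X,\Z)$, and the spectral radius of this action is called the {\it dynamical degree} of $T$. It is $1$, a quadratic unit or a Salem number. The following problem goes back to McMullen \cite{Mc1}, \cite{Mc3}.

\bigskip\noindent
{\bf Question.} {\it Which Salem numbers are dynamical degrees on projective $K3$ surfaces, and which on non-projective ones~?}

\bigskip
In the non-projective case, Bayer-Fluckiger \cite{B21} showed that all Salem numbers of degree $4,6,8,12,14$ or $16$ occur, and Takada \cite{T1} added degree $20$. The proofs rest on a local-global theorem for isometries of even unimodular lattices, which answers a question of Gross and McMullen \cite{GM}.

In the projective case, McMullen found that the smallest Salem numbers of degree $14$, $16$ and $20$ do not occur (see \cite{Mc3}, \S 9). On the other hand, Brandhorst \cite{Br} proved that every Salem number of degree at most $18$ has a power that does. One might therefore expect that in a degree such as $14$, only a few small numbers are missing. This is not so (see Theorem \ref{surfaces}):

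\medskip\noindent
{\bf Theorem 1.} {\it There exist infinitely many Salem numbers of degree $14$ that are not the dynamical degree of any automorphism of a complex projective $K3$ surface.}

\medskip
These numbers occur on no smooth complex projective surface with $b_2\leqslant 23$. Their minimal polynomials $S$ satisfy $S(1)=-1$ and $S(-1)=1$, so that $S(X)(X-1)^8$ passes the local conditions of \cite{B21}. What fails is the Hasse principle, and it fails for all the possible cyclotomic factors at once.

\medskip
For non-projective surfaces, the degrees $10$ and $18$ are governed by a criterion given in \cite{B22} and \cite{T2}. It can fail in degree $18$. In degree $10$ the problem is left open in \cite{B22}, where numerical evidence is reported to suggest that every Salem number occurs. We show (see Theorem \ref{ten}):

\medskip\noindent
{\bf Theorem 2.} {\it Assume Schinzel's hypothesis. Then infinitely many Salem numbers of degree $10$ are not the dynamical degree of any automorphism of a non-projective $K3$ surface.}

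\medskip
Theorem 1 is unconditional. To prove it, we have to control all the prime factors of sixteen algebraic integers, in fields of degree up to four, with only five integer parameters at our disposal. The greater part of the paper is devoted to a general result which makes this possible.

Let $K_1,\dots,K_r$ be number fields, let $\ga_i$ be a non-zero ideal of the ring of integers of $K_i$, and let $\psi_i:\Z^n\to\ga_i$ be an affine map, with linear part $\dot\psi_i$. We call the system $(\psi_i)$

\medskip\noindent
$\bullet$ {\it separated} if each $\dot\psi_i$ has finite cokernel, and $\ker\dot\psi_i\not\subset\ker\dot\psi_j$ for $i\neq j$;

\smallskip\noindent
$\bullet$ {\it admissible} if for every prime number $p$ there exists $x\in\Z^n$ such that all the ideals $\psi_i(x)\ga_i^{-1}$ are prime to $p$.

\medskip\noindent
{\bf Theorem 3.} {\it Let $(\psi_1,\dots,\psi_r)$ be a separated, admissible system with $r\geqslant2$. Let $\mathcal C\subset\R^n$ be a non-empty open cone, and let $q\geqslant1$ be an integer. Then there exist totally positive prime elements $\pi_i\equiv1\ ({\rm mod}\ q)$ of the rings of integers of the $K_i$ such that, for infinitely many $x\in\Z^n\cap\mathcal C$, all the ideals
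$$\psi_1(x)\,(\pi_1\ga_1)^{-1},\ \dots,\ \psi_r(x)\,(\pi_r\ga_r)^{-1}$$
are prime.}

\medskip
This is proved in \S\ref{multipliers}. The closest earlier result is Kai's extension \cite{K} to a number field of the theorem of Green, Tao and Ziegler \cite{GT}, \cite{GTZ}. It needs no factors $\pi_i$ and gives an asymptotic formula, but it assumes {\it finite complexity}: the image of $\ker\dot\psi_j$ under $\dot\psi_i$ must have finite index. In Theorem 3 this image only has to be non-zero. For maps to fields of degree $m$, the number of variables can thus be $m+1$ instead of $2m$, however large $r$ is. Our application has $m=4$ and $n=5$. Beyond finite complexity, Green and Sawhney \cite{GS} treated the system $x$, $y$, $x+y\sqrt{-D}$; see Achenjang and Woo \cite{AW} for one quadratic form together with several linear forms.

\medskip\noindent
{\bf Example.} Let $e_1,\dots,e_m$ be an integral basis of a number field. For $x\in\Z^{m+1}$, set $\psi_i(x)=1+y_1e_1+\dots+y_me_m$, where $y$ is obtained from $x$ by deleting the $i$-th coordinate. These $m+1$ maps form a separated, admissible system, of infinite complexity if $m\geqslant2$.

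\medskip
The factors $\pi_i$ are harmless in arguments based on reciprocity laws. For instance, we obtain the following case of Colliot-Th\'el\`ene's conjecture on rationally connected varieties (see \S\ref{HP}).

\medskip\noindent
{\bf Theorem 4.} {\it Let $L/\Q$ be a cyclic extension, let $c\in\Q^\times$, and let $\psi_i:\Q^n\to K_i$ be $r\geqslant 2$ surjective linear maps, none of whose kernels contains another. Then the Brauer--Manin obstruction is the only obstruction to the Hasse principle on the smooth, proper models of the variety}
$${\rm N}_{L/\Q}(z)=c\prod_{i=1}^r{\rm N}_{K_i/\Q}(\psi_i(x))\neq0.$$

The idea of the proof of Theorem 3 is as follows. For a separated system, the number of prime values is controlled by box norms of the primes of $K_i$ along finitely many {\it lines}. We cannot estimate these norms for given lines. However, dividing $\psi_i$ by $\pi_i$ moves the lines, and we show that the primes are uniform along {\it most} lines. The two deep inputs are Kai's theorem and the Bessel inequality of Tao and Ziegler \cite{TZ1}. Concatenation of box norms, of which this inequality is an instance, was applied to primes in \cite{TZ2} and \cite{GS}. The proof is not effective, and it does not exhibit an explicit Salem number as in Theorem~1.

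\section{Unlinked polynomials and isometries}\label{lattices}

Let $S$ be a Salem polynomial of degree $2n$, and write $S(X)=X^nR(X+X^{-1})$. Following \cite{GM}, we call $S$ {\it unramified} if $|S(1)S(-1)|=1$.

\begin{notation} For $l\geqslant3$, let $\zeta_l$ be a root of the cyclotomic polynomial $\Phi_l$, and set $\theta_l=\zeta_l+\zeta_l^{-1}$. The ring of integers of $\Q(\theta_l)$ is $\Z[\theta_l]$.
\end{notation}

\begin{defn} We say that $S$ is {\it unlinked to} $\Phi_l$ if every prime ideal of $\Z[\theta_l]$ dividing $R(\theta_l)$ splits in $\Z[\zeta_l]$.
\end{defn}

The next proposition is a special case of the obstruction found in \cite{B21}, except that the lattice need not be even. We give a direct proof.

\begin{prop}\label{obstruction} Let $t$ be an isometry of a unimodular lattice $L$, with characteristic polynomial $SC$, where $S$ is an unramified Salem polynomial and $C$ is a product of cyclotomic polynomials. Suppose that $S$ is unlinked to every factor $\Phi_l$ of $C$ with $l\geqslant3$. Then the signature $(a,b)$ of $L_S=\ker S(t)$ satisfies $a\equiv b\ ({\rm mod}\ 8)$.
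\end{prop}

\noindent{\bf Proof.} The space $L\otimes\Q$ is the orthogonal sum of the kernels of $S(t)$ and $C(t)$. Since $L$ is unimodular, its projection to the first summand is the dual lattice $L_S^\sharp$. We have $C(t)L\subset L_S$, hence both $S(t)$ and $C(t)$ annihilate $L_S^\sharp/L_S$.

Let $M$ be maximal among the integral, $t$-stable lattices between $L_S$ and $L_S^\sharp$. Suppose that $M^\sharp\neq M$, and let $A$ be a simple $\Z[X,X^{-1}]$-submodule of $M^\sharp/M$, where $X$ acts by $t$. By maximality, the $\Q/\Z$-valued form does not vanish on $A$, so it is non-degenerate on $A$. Therefore the annihilator $\mathfrak m$ of $A$ is stable under $X\mapsto X^{-1}$. This maximal ideal contains $S$ and a factor $\Phi_l$ of $C$, and $l\geqslant3$ because $S$ is unramified. Thus $\mathfrak m$ defines a prime of $\Z[\zeta_l]$ which is stable under complex conjugation and divides $S(\zeta_l)=\zeta_l^nR(\theta_l)$. This contradicts the hypothesis.

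Hence $M$ is unimodular. As $S(1)=\pm1$, every $x\in M$ can be written $x=y-ty$ with $y\in M$, and then $(x,x)=2(y,y)-2(y,ty)$. So $M$ is even, and $a\equiv b\ ({\rm mod}\ 8)$. \qed

\section{Primes and sieve weights}\label{weights}

In \S\S\ref{weights}--\ref{multipliers} we fix the pairs $(K_i,\ga_i)$ of Theorem 3. We write $(K,\ga)$ for any one of them, set $m=[K:\Q]$, and identify $\ga$ with $\Z^m$ by a basis. Let $\kappa$ be the residue of $\zeta_K$ at $1$, and for an integer $D$ set $\Theta(D)=\prod_{\gp|D}(1-\Nm\gp^{-1})$. An element $y\in\ga$ is said to be {\it prime to} $D$ if $y\ga^{-1}$ is. We set $\Lambda(y)=\log\Nm\gp$ if $y\ga^{-1}$ is a positive power of a prime ideal $\gp$, and $\Lambda(y)=0$ otherwise. The symbol $\E$ denotes an average over a finite set; sums and averages over a subset of $\R^n$ are taken over its integral points.

\begin{theo}[Kai]\label{kai} Let $\phi_1,\dots,\phi_t:\Z^n\to\ga$ be affine maps such that each $\dot\phi_i$, as well as its restriction to $\ker\dot\phi_j$ for each $j\neq i$, has finite cokernel. Let $\Omega\subset\R^n$ be a bounded convex body. Then, as $N\to\infty$,
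$$\sum_{x\in N\Omega}\ \prod_{j=1}^t\Lambda(\phi_j(x))=\kappa^{-t}\,\vol(N\Omega)\prod_p\beta_p+o(N^n),$$
where $\Theta(p)^t\beta_p$ is the proportion of $x\in(\Z/p\Z)^n$ for which all the $\phi_j(x)$ are prime to $p$.
\end{theo}

\noindent{\bf Proof.} See \cite{K}, Theorem 12.1, and the appendix of \cite{KP}. The case $t=1$ is Mitsui's prime number theorem. \qed

\begin{notation}\label{constants} Set $k=r-1$, and choose $e\geqslant1$ with $2^e\geqslant[K_i:\Q]$ for all $i$. Set
$$\ell=k^{2^e}+1,\qquad k'=2^{\ell+1},\qquad s=(k'+1)2^{k'}.$$
We use two large integers $w$ and $N$, with $N$ always large in terms of $w$. From now on, $o(1)$ denotes a quantity such that
$$\lim_{w\to\infty}\ \limsup_{N\to\infty}\,|o(1)|=0.$$
Set $W=\prod_{p\leqslant w}p$ and $Z=N^{1/(5s)}$. Let $B$ be the set of $b\in\ga\cap[0,W)^m$ that are prime to $W$.
\end{notation}

For $b\in B$, set $f_b(y)=\kappa\,\Theta(W)\Lambda(b+Wy)$ if $y\in[-N,N]^m$ and $(b+Wy)\ga^{-1}$ is a prime ideal of norm $>Z$, and $f_b(y)=0$ otherwise. Set
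$$g_b=f_b-1_{[-N,N]^m}.$$
We also view $g_b$ as a function on the group $G=(\Z/10N\Z)^m$, using representatives in $[-5N,5N)^m$. The Gowers norm of $F:G\to\R$ is given by
$$\|F\|_{U^\ell}^{2^\ell}=\E_{y\in G,\ h\in G^\ell}\prod_{\omega\in\{0,1\}^\ell}F(y+\omega\cdot h).$$

\begin{coro}\label{uniform} We have $\|g_b\|_{U^\ell}=o(1)$, uniformly in $b\in B$.
\end{coro}

\noindent{\bf Proof.} Higher prime powers and primes of norm $\leqslant Z$ account for $O_w(N^{m/2}(\log N)^{O(1)})$ points of $[-N,N]^m$, so we may put them back in $f_b$. A cube of $G$ with all its vertices in $[-N,N]^m$ comes from a unique cube of $\Z^m$ with the same property, and these cubes are the integral points of a convex body $N\Omega$. Expand the product, and apply Theorem \ref{kai} to a set of $t$ of the maps $b+W(y+\omega\cdot h)$. For $p\leqslant w$ we have $\beta_p=\Theta(p)^{-t}$. For $p>w$ any two of these maps are independent modulo $p$, so $\beta_p=1+O(p^{-2})$. Hence, as $N\to\infty$, each term of the expansion equals $\pm\vol(N\Omega)(1+O(1/w))$, and the main terms cancel. \qed

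\medskip
Fix a smooth function $\chi:\R\to\R$ supported in $[-1,1]$ with $\chi(0)=1$, and set $c_\chi=\int_0^\infty\chi'(u)^2du$. Define
$$\nu_b(y)=\frac12+\frac{\kappa\,\Theta(W)\log Z}{2c_\chi}\Bigl(\sum_{\gd\,|\,(b+Wy)\ga^{-1}}\mu(\gd)\,\chi\Bigl(\frac{\log\Nm\gd}{\log Z}\Bigr)\Bigr)^2.$$
There is a constant $C\geqslant1$, depending only on $s$, $\chi$ and the fields, such that
\begin{equation}\label{major}
1,\ f_b,\ |g_b|,\ |\nu_b-1|\ \leqslant\ C\nu_b.
\end{equation}

If $(\phi_j)$ is a separated system, there exist vectors $u_j\in\Z^n$ such that $\dot\phi_j(u_j)=0$ and $\dot\phi_i(u_j)\neq0$ for $i\neq j$, because a lattice is not a finite union of sublattices of smaller rank. We call them {\it separating vectors}.

In the next three statements, the $\phi_j$ form a separated system with values in the ideals $\ga_i$ (repetitions are allowed), $\nu_j$ is one of the weights $\nu_b$ on the target of $\phi_j$, and $\Omega\subset[-AN,AN]^n$ is convex. The number $A$ and the linear parts $\dot\phi_j$ are fixed. The estimates are uniform in $\Omega$, in the residues $b$ and in the constant terms of the $\phi_j$.

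\begin{prop}\label{linear forms} If $t\leqslant s$, then $\ \displaystyle\sum_{x\in\Omega}\prod_{j=1}^t\nu_j(\phi_j(x))=\vol(\Omega)+o(1)N^n$.
\end{prop}

\noindent{\bf Proof.} This is the computation of Goldston and Y{\i}ld{\i}r{\i}m, as in \cite{GT}, Appendix D, and in \cite{KMMSY} for a single number field. It suffices to treat $2\nu_j-1$ in place of $\nu_j$. Expanding the squares gives $O(Z^{2t})$ tuples $(\gd_j,\gd_j')$ of squarefree ideals prime to $W$. For each tuple, the divisibility conditions on $x$ have a period $\leqslant Z^{2t}$. The number of their solutions in $\Omega$ is therefore $\vol(\Omega)$ times their density, up to $O(Z^{2t}N^{n-1})$. The total error is negligible, by the choice of $Z$.

The density is a product of local densities at the primes $p>w$. For large $w$, each $\dot\phi_j$ is surjective modulo $p$, and $\dot\phi_i(u_j)$ is prime to $p$ for $i\neq j$. Hence the condition imposed by a single prime $\gp|p$ on a single $\phi_j$ has density $\Nm\gp^{-1}$, and two distinct primes on the same $\phi_j$ give a density $\leqslant p^{-2}$. So do conditions on both $\phi_i$ and $\phi_j$ with $i\neq j$, since for any $x$ they hold at $x+\alpha u_i+\beta u_j$ for at most one pair $(\alpha,\beta)$ modulo $p$.

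Write $e^u\chi(u)=\int\tilde\chi(\xi)e^{-iu\xi}d\xi$ with $\tilde\chi$ rapidly decreasing, and set $z_j=(1+i\xi_j)/\log Z$, $z_j'=(1+i\xi_j')/\log Z$. The weighted sum of the densities is the integral against $\prod_j\tilde\chi(\xi_j)\tilde\chi(\xi_j')$ of
$$\prod_{p>w}\Bigl(1-\sum_j\sum_{\gp|p}\bigl(\Nm\gp^{-1-z_j}+\Nm\gp^{-1-z_j'}-\Nm\gp^{-1-z_j-z_j'}\bigr)+O(p^{-2})\Bigr)$$
$$=(1+O(1/w))\prod_j\frac{\zeta_j(1+z_j+z_j')}{\zeta_j(1+z_j)\zeta_j(1+z_j')}.$$
Here $\zeta_j$ is the zeta function of the $j$-th field, without its Euler factors at $W$. The region where some $|\xi_j|$ or $|\xi_j'|$ exceeds $\sqrt{\log Z}$ is negligible, by the decay of $\tilde\chi$. Elsewhere we use $\zeta_j(1+z)\sim\kappa_j\Theta_j(W)/z$. The result now follows from the identity
$$\iint\tilde\chi(\xi)\tilde\chi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\,d\xi\,d\xi'=c_\chi.$$
\qed

\section{Box norms}\label{box}

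We need a weighted Cauchy--Schwarz inequality, of the kind used in \cite{GT}, Appendices B and C. Let $\phi_0,\dots,\phi_t$ be a separated system with $1\leqslant t\leqslant k'$, and let $u_0,\dots,u_t$ be separating vectors. Set $v_j=\dot\phi_0(u_j)$. Let $F_0,\dots,F_t$ be real functions with $|F_j|\leqslant C\nu_j$. Fix $\delta>0$, and let all the variables $h_j,h_j^0,h_j^1$ run over the integers of $[-\delta N,\delta N]$. Set
$${\rm Box}(y)=\E_{h^0,h^1}\prod_{\omega\in\{0,1\}^t}F_0\Bigl(y+\sum_{j=1}^th_j^{\omega_j}v_j\Bigr).$$
This is an average of squares, so ${\rm Box}(y)\geqslant0$.

\begin{prop}\label{GvN} Suppose that $\vol(\Omega)\geqslant\varepsilon N^n$ for a fixed $\varepsilon>0$. Then
$$\Bigl|\E_{x\in\Omega}\E_h\prod_{j=0}^tF_j\Bigl(\phi_j\Bigl(x+\sum_{i=0}^th_iu_i\Bigr)\Bigr)\Bigr|^{2^t}\leqslant C'\,\E_{x\in\Omega}{\rm Box}(\phi_0(x))+o(1),$$
uniformly in the $F_j$, where $C'$ depends only on $C$ and $t$.
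\end{prop}

\noindent{\bf Proof.} For $0\leqslant j\leqslant t$ and $\omega=(\omega_i)_{i\neq j}\in\{0,1\}^t$, consider the map
$$\phi_{j,\omega}(x,h^0,h^1)=\phi_j\Bigl(x+\sum_{i\neq j}h_i^{\omega_i}u_i\Bigr).$$
These $(t+1)2^t\leqslant s$ maps form a separated system. Indeed, the vector $x=u_j$, $h^0=h^1=0$ separates $\phi_{j,\omega}$ from $\phi_{j',\omega'}$ if $j\neq j'$. If $\omega_i\neq\omega_i'$, the vector whose only non-zero coordinate is $h_i^{\omega_i'}$ separates $\phi_{j,\omega}$ from $\phi_{j,\omega'}$. By Proposition \ref{linear forms}, every product of distinct factors $\nu_j\circ\phi_{j,\omega}$ has average $1+o(1)$.

For $j=1,\dots,t$ in turn, the copies of $F_j$ do not depend on $h_j$. We bound them by $C\nu_j$, and apply the Cauchy--Schwarz inequality with these weights, which doubles the variable $h_j$. After $t$ steps, the left-hand side of the statement is bounded by a constant times
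$$\E\Bigl[V\prod_{\omega\in\{0,1\}^t}F_0\circ\phi_{0,\omega}\Bigr],\qquad\text{where}\quad V=\E_{h_0^0}\prod_{j=1}^t\ \prod_{\omega\,:\,\omega_0=0}\nu_j\circ\phi_{j,\omega}.$$
Expanding the square, we find that $\E\bigl[(V-1)^2\prod_\omega\nu_0\circ\phi_{0,\omega}\bigr]=o(1)$. By the Cauchy--Schwarz inequality again, we may replace $V$ by $1$. \qed

\begin{coro}\label{orthogonal} Uniformly in $F_1,\dots,F_t$, we have
$$\sum_{x\in\Omega}(\nu_0-1)(\phi_0(x))\prod_{j=1}^tF_j(\phi_j(x))=o(1)N^n.$$
\end{coro}

\noindent{\bf Proof.} By Proposition \ref{linear forms} we may assume that $\vol(\Omega)\geqslant\varepsilon N^n$. Take $F_0=\nu_0-1$. Expanding and using Proposition \ref{linear forms}, we get $\E_x{\rm Box}(\phi_0(x))=o(1)$, so the average in Proposition \ref{GvN} is $o(1)$. Translating $\Omega$ by $\sum h_iu_i$ only affects points at distance $O(\delta N)$ from its boundary. These lie between two convex sets whose volumes differ by $O(\delta N^n)$, so they contribute $(O(\delta)+o(1))N^n$ by Proposition \ref{linear forms}. Now let $\delta$ tend to $0$. \qed

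\section{Uniformity in most directions}\label{directions}

This section contains the main step. Fix one of the pairs $(K,\ga)$. The group $G$ acts on $Y=B\times G$ through the second factor. We define $g(b,y)=g_b(y)$ and $\nu(b,y)=\nu_b(y)$ on $Y$, using representatives $y\in[-5N,5N)^m$. For multisets $Q_1,\dots,Q_t$ in $G$ and $F:Y\to\R$, set
$$\|F\|_{Q_1,\dots,Q_t}^{2^t}=\E_{(b,y)\in Y}\ \E_{h_j^0,h_j^1\in Q_j}\prod_{\omega\in\{0,1\}^t}F\Bigl(b,y+\sum_jh_j^{\omega_j}\Bigr).$$
If $t=\ell$ and all the $Q_j$ are equal to $G$, we write $\|F\|_{U^\ell}$. A {\it progression of rank} $\rho$ is a multiset $Q=\{\sum_{i\leqslant\rho}n_iv_i:|n_i|\leqslant N_i\}$, and $\varepsilon Q$ is obtained by replacing each $N_i$ by $\varepsilon N_i$.

\begin{theo}[Tao--Ziegler]\label{TZ} Let $(Q_{a,j})$, for $a$ in a finite set $I$ and $1\leqslant j\leqslant t$, be progressions of rank at most $\rho$, and let $|F|\leqslant1$. If
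$$\E_{a,a'\in I}\|F\|_{(\varepsilon Q_{a,j}+\varepsilon Q_{a',j'})_{1\leqslant j,j'\leqslant t}}\leqslant\varepsilon,$$
then $\E_{a\in I}\|F\|_{Q_{a,1},\dots,Q_{a,t}}\leqslant c(\varepsilon)$. Here the function $c$ depends only on $t$ and $\rho$, and $c(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{theo}

\noindent{\bf Proof.} See \cite{TZ1}, Theorem 1.24. \qed

\begin{defn} Vectors $v_{a,j}\in\Q^m$, for $a\geqslant1$ and $1\leqslant j\leqslant k$, are {\it in general position} if $v_{a_1,j_1},\dots,v_{a_m,j_m}$ are linearly independent whenever $a_1,\dots,a_m$ are distinct.
\end{defn}

Fix vectors $v_{a,j}\in\Z^m$ in general position and numbers $\delta_a>0$, all independent of $w$ and $N$. Set
$$Q_{a,j}=\{hv_{a,j}:|h|\leqslant\delta_aN\},\qquad\|F\|_a=\|F\|_{Q_{a,1},\dots,Q_{a,k}}.$$
Fix a non-principal ultrafilter on the positive integers, and write $\Lim$ for the limit along it, first in $N$ and then in $w$. This is the limit along an ultrafilter on the pairs $(w,N)$, and $\Lim o(1)=0$. By a function on $Y$ we now mean a family of functions indexed by $(w,N)$, and ``bounded'' means uniformly bounded.

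\begin{lemma}\label{bounded} There is a sequence $\varepsilon_M\to0$ such that, whenever $|F|\leqslant1$ and $\Lim\|F\|_{U^\ell}=0$, we have $\E_{a\leqslant M}\Lim\|F\|_a\leqslant\varepsilon_M$.
\end{lemma}

\noindent{\bf Proof.} Let $\varepsilon>0$, and set $J=2^e$. Applying Theorem \ref{TZ} $e$ times, we find $\varepsilon',\varepsilon''>0$, depending only on $\varepsilon$, $k$ and $e$, with the following property. To a tuple $(a_1,\dots,a_J)\in\{1,\dots,M\}^J$, attach the norm $\|F\|_*$ defined by the $k^J=\ell-1$ progressions
$$\varepsilon'Q_{a_1,j_1}+\dots+\varepsilon'Q_{a_J,j_J},\qquad1\leqslant j_1,\dots,j_J\leqslant k.$$
If the average of $\|F\|_*$ over all tuples is $\leqslant\varepsilon''$, then $\E_{a\leqslant M}\|F\|_a\leqslant\varepsilon$.

Suppose that $a_1,\dots,a_J$ are distinct. Then each of these progressions has $m$ linearly independent generators, with lengths proportional to $N$. The probability measure that it defines on $G$ is thus at most $A$ times the uniform measure, with $A$ independent of $(w,N)$. Hence
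$$\|F\|_*^{2^{\ell-1}}\leqslant A^{\ell-1}\,\E_{h\in G^{\ell-1}}\Bigl|\E_{(b,y)}\prod_{\omega}F(b,y+\omega\cdot h)\Bigr|\leqslant A^{\ell-1}\|F\|_{U^\ell}^{2^{\ell-1}},$$
and so $\Lim\|F\|_*=0$. The remaining tuples form a proportion at most $J^2/M$, which is $<\varepsilon''$ for large $M$. \qed

\medskip
The function $g$ is not bounded, and the constant $C$ in (\ref{major}) grows with the number $s$ of maps that the weights can handle. So $s$ must not depend on $M$. The following argument achieves this by using only two indices $a$ at a time.

\begin{prop}\label{most} We have $\E_{a\leqslant M}\Lim\|g\|_a^{2^k}\to0$ as $M\to\infty$.
\end{prop}

\noindent{\bf Proof.} Maps of the form $(y,h)\mapsto y+L(h)$, with distinct linear maps $L$, form a separated system. Proposition \ref{linear forms} and Corollary \ref{orthogonal} apply to them also when the values are read in $G$: one cuts the domain into a bounded number of convex pieces, on each of which taking representatives only changes the constant terms. We use this without further comment.

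\medskip\noindent{\it Step} 1. Let $Y_\infty$ be the ultraproduct of the sets $Y$, with its Loeb probability measure. A bounded function $F$ on $Y$ defines an element of $L^\infty(Y_\infty)$ with integral $\Lim\E F$, and every element of $L^\infty(Y_\infty)$ comes from such a function, with the same bound. Call {\it dual function} a function
$$(b,y)\mapsto\E_{h\in G^\ell}\prod_{\omega\in\{0,1\}^\ell,\ \omega\neq0}F_\omega(b,y+\omega\cdot h),\qquad|F_\omega|\leqslant1.$$
The product of two dual functions, with variables $h$ and $h'$, is an average of dual functions: substitute $h'=h+h''$ and fix $h''$. Hence the constant multiples of convex combinations of dual functions form an algebra $\mathcal A$ containing $1$. Its closure in $L^2(Y_\infty)$ is the $L^2$-space of a sub-$\sigma$-algebra. The orthogonal projection $P$ onto this closure is a conditional expectation, so it does not increase sup norms.

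If $F$ is bounded and $PF=0$, then $\Lim\|F\|_{U^\ell}=0$, as one sees by pairing $F$ with its own dual function. Moreover, Corollary \ref{uniform} and the Gowers--Cauchy--Schwarz inequality (\cite{GT}, Appendix B) give
\begin{equation}\label{gs}
\Lim\E(g\sigma)=0\quad\text{for all }\sigma\in\mathcal A.
\end{equation}

\noindent{\it Step} 2. Set
$$D_a(b,y)=\E_{h_j^0,h_j^1\in Q_{a,j}}\prod_{\omega\in\{0,1\}^k,\ \omega\neq0}g\Bigl(b,y+\sum_j\omega_j(h_j^1-h_j^0)\Bigr),$$
so that $\E(gD_a)=\|g\|_a^{2^k}$. Define $D_a^\nu$ in the same way with $\nu$ in place of $g$, and set $C_0=C^{2^k}$. Then $|D_a|\leqslant C_0D_a^\nu$, and $\E(D_a^\nu-1)^2=o(1)$ by Proposition \ref{linear forms}. Thus $D_a$ differs by $o(1)$ in $L^2$ from its truncation at $\pm C_0$, and it defines an element of $L^\infty(Y_\infty)$ bounded by $C_0$. Since $\|g\|_a\leqslant C+o(1)$, the Gowers--Cauchy--Schwarz inequality gives $|\langle D_a,F\rangle|\leqslant C_0\Lim\|F\|_a$ for bounded $F$.

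Set $D_a'=D_a-PD_a$. This function is bounded by $2C_0$, and $PD_a'=0$. We have $\langle D_a',D_{a'}'\rangle=\langle D_a,D_{a'}'\rangle$. Applying Lemma \ref{bounded} to each $D'_{a'}/2C_0$, we obtain
$$\|\E_{a\leqslant M}D_a'\|_2^2\leqslant C_0\,\E_{a'\leqslant M}\E_{a\leqslant M}\Lim\|D_{a'}'\|_a\leqslant2C_0^2\varepsilon_M.$$
Set $D=\E_{a\leqslant M}D_a$. Approximating $PD$, we find $\sigma\in\mathcal A$ such that
\begin{equation}\label{close}
\Lim\E(D-\sigma)^2\leqslant2C_0^2\varepsilon_M+1/M.
\end{equation}

\noindent{\it Step} 3. The function $(D-\sigma)^2$ is a linear combination, with bounded total weight, of products of two factors, each of which is some $D_a$ or a dual function. Such a product is an average of products of at most $k'$ translates of functions bounded by $C\nu$. By Corollary \ref{orthogonal}, we get $\E[(\nu-1)(D-\sigma)^2]=o(1)$. Using (\ref{gs}) and $\E\nu=1+o(1)$, we conclude that
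\begin{align*}
\bigl(\E_{a\leqslant M}\Lim\|g\|_a^{2^k}\bigr)^2&=\bigl(\Lim\E[g(D-\sigma)]\bigr)^2\\
&\leqslant C^2\Lim\E[\nu(D-\sigma)^2]=C^2\Lim\E(D-\sigma)^2.
\end{align*}
By (\ref{close}), this tends to $0$ as $M\to\infty$. \qed

\section{The choice of the multipliers}\label{multipliers}

We now prove Theorem 3. Let $u_1,\dots,u_r$ be separating vectors for $(\psi_i)$, and set $m_i=[K_i:\Q]$. Choose $p_0>2\sum m_i$ such that, for all $p>p_0$, each $\dot\psi_i$ is surjective modulo $p$ and each $\dot\psi_i(u_j)$ with $j\neq i$ is prime to $p$.

\begin{lemma}\label{choice} There exist numbers $\lambda_a>0$ and prime elements $\pi_{a,i}\equiv1\ ({\rm mod}\ q)$ of $K_i$, for $a\geqslant1$, such that

\smallskip
{\rm (i)} all the conjugates of $\pi_{a,i}$ are at distance at most $\lambda_a/2$ from $\lambda_a$;

\smallskip
{\rm (ii)} $\pi_{a,1},\dots,\pi_{a,r}$ have residue degree one, and lie above distinct prime numbers $p_{a,1},\dots,p_{a,r}>p_0$;

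\smallskip
{\rm (iii)} for each $i$, the vectors $\dot\psi_i(u_j)/\pi_{a,i}$, for $a\geqslant1$ and $j\neq i$, are in general position.
\end{lemma}

\noindent{\bf Proof.} We proceed by induction on $a$, taking $\lambda=\lambda_a$ large. By the case $t=1$ of Theorem \ref{kai}, there are $\gg\lambda^{m_i}/\log\lambda$ prime elements $\pi\equiv1\ ({\rm mod}\ q)$ satisfying (i). Only $O(1)$ of them lie above a given prime number, and $O(\lambda^{m_i/2})$ have residue degree $>1$. For (iii), it suffices that no $\dot\psi_i(u_j)/\pi$ lies in a subspace spanned by fewer than $m_i$ of the earlier vectors. This excludes finitely many hypersurfaces, hence $O(\lambda^{m_i-1})$ elements. \qed

\medskip
By (i), the $\pi_{a,i}$ are totally positive. Fix $a$ for the moment, and set $P_a=\prod_ip_{a,i}$. By the Chinese remainder theorem, the $x\in\Z^n$ such that $\psi_i(x)\in\pi_{a,i}\ga_i$ for all $i$ form a coset of a sublattice of index $P_a$. Let $\gamma$ be an affine bijection from $\Z^n$ to this coset, and set
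$$\phi_i=\pi_{a,i}^{-1}\,\psi_i\circ\gamma:\Z^n\to\ga_i.$$
This system is separated, with separating vectors $u_j'=\dot\gamma^{-1}(P_au_j)$.

For $p>p_0$, the map $\dot\phi_i$ is surjective modulo $p$. This is clear unless $p=p_{a,j}$ with $j\neq i$. In that case, one can meet the condition at $\pi_{a,j}$ by adding a multiple of $u_i$, and this does not change $\psi_i$. It follows that the cokernels of $\dot\phi_i$ and $\dot\psi_i$ have the same order.

Let $A_p$ be the set of $x\in(\Z/p\Z)^n$ such that all the $\phi_j(x)$ are prime to $p$.

\begin{lemma}\label{local} The sets $A_p$ are not empty. For $x$ uniform in $A_p$, let $\rho_p$ be the density of the law of $\phi_i(x)$ with respect to the uniform measure on the classes of $\ga_i/p\ga_i$ prime to $p$. Then $\prod_p\E\rho_p^2$ is bounded independently of $a$.
\end{lemma}

\noindent{\bf Proof.} For $p\leqslant p_0$, the set $A_p$ is not empty because $(\psi_i)$ is admissible, and $\rho_p\leqslant p^{m_i}$. For $p>p_0$, all the $\phi_j$ are surjective modulo $p$, so $A_p$ has density at least $1-\sum m_j/p\geqslant1/2$, and $\rho_p\leqslant2$. We use this bound for the $r$ primes dividing $P_a$.

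For the remaining primes, each fibre of $\phi_i$ modulo $p$ is a union of lines $x+\F_pu_i'$. On such a line, $\phi_j$ (for $j\neq i$) fails to be prime to $p$ at no more than $m_j$ points. Hence $\rho_p=1+O(1/p)$, uniformly in $a$. As $\E\rho_p=1$, we get $\E\rho_p^2=1+O(p^{-2})$. \qed

\medskip\noindent
{\bf Proof of Theorem 3.} By Lemma \ref{choice} (i), the elements $\lambda_a/\pi_{a,i}$ stay in a compact subset of $(K_i\otimes\R)^\times$. Hence there is a closed ball $\mathcal B\subset\mathcal C$, not containing $0$, such that $(\lambda_a/\pi_{a,i})\dot\psi_i(\mathcal B)\subset[-\frac12,\frac12]^{m_i}$ for all $a$ and $i$. For given $a$, set $\Omega=N\dot\gamma^{-1}(\lambda_a\mathcal B)$.

Let $x_0$ run over the points of $[0,W)^n$ whose class lies in $A_p$ for all $p\leqslant w$. Write $\phi_i(x_0)=b_i+Wc_i$, with $b_i$ in the set $B$ attached to $\ga_i$. Then $c_i=O_a(1)$, and
$$\phi_i(x_0+Wx)=b_i+W(c_i+\dot\phi_i(x)).$$
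Choose $\delta_a>0$ so small that the following holds for large $N$: if $x\in\Omega$, $|h_j|\leqslant\delta_aN$ and $x'=x+\sum h_ju_j'$, then $c_i+\dot\phi_i(x')\in[-N,N]^{m_i}$, and $\gamma(x_0+Wx')$ is a point of $\mathcal C$ of size $\gg N$. Set
$$T_a=\E_{x_0}\E_{x\in\Omega}\E_h\prod_{i=1}^rf_{b_i}(c_i+\dot\phi_i(x')).$$
It suffices to find $a$ with $\Lim T_a>0$. Indeed, we then have $T_a>0$ for pairs $(w,N)$ with $N$ arbitrarily large, and a non-zero term of $T_a$ gives a point $\gamma(x_0+Wx')$ as required, with $\pi_i=\pi_{a,i}$.

We write $T_a-1$ as a sum of $r$ averages. In the $i$-th one, the $i$-th factor is $g_{b_i}$, the earlier factors are $f_{b_j}$, and the later ones are $1$. For each $x_0$ we apply Proposition \ref{GvN} to it, with $c_i+\dot\phi_i$ in the role of $\phi_0$. The directions that occur are
$$v_{a,j}=\dot\phi_i(u_j')=P_a\dot\psi_i(u_j)/\pi_{a,i}\qquad(j\neq i),$$
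and they are in general position as $a$ varies.

For $x$ uniform in $\Omega$ and $N$ large, $\dot\phi_i(x)$ takes any given value with probability $O(N^{-m_i})$, where the constant does not depend on $a$. To see this, count lattice points in the fibres: up to $O_a(N^{-m_i-1})$, this probability is at most the order of the cokernel of $\dot\phi_i$ times the largest density of the image of the uniform measure on $N\mathcal B$ under $(\lambda_a/\pi_{a,i})\dot\psi_i$. Since ${\rm Box}\geqslant0$, we can therefore bound $\E_x{\rm Box}(c_i+\dot\phi_i(x))$ by a constant times the average over all of $G$ of the corresponding expression for $g_{b_i}:G\to\R$. Denote this last average by $\|g_{b_i}\|_a^{2^k}$. We obtain
$$|T_a-1|\leqslant C_1\sum_{i=1}^r\E_{x_0}\|g_{b_i}\|_a+o(1),$$
with $C_1$ independent of $a$.

The law of $b_i$ has density $\prod_{p\leqslant w}\rho_p$ on $B$. By Lemma \ref{local} and the inequalities of Cauchy--Schwarz and H\"older,
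$$|\Lim T_a-1|\leqslant C_2\sum_{i=1}^r\Lim\|g^{(i)}\|_a,$$
where $g^{(i)}$ is the function $g$ of \S\ref{directions} for $(K_i,\ga_i)$, and $C_2$ is independent of $a$. By Proposition \ref{most}, the average of the right-hand side over $a\leqslant M$ tends to $0$. Hence $\Lim T_a>1/2$ for some $a$. \qed

\section{Hasse principle}\label{HP}

We deduce Theorem 4 by the reciprocity argument usually applied with Schinzel's hypothesis; in \cite{HSW} it is applied with the Green--Tao--Ziegler theorem. The later sections do not depend on this one.

\medskip\noindent
{\bf Proof of Theorem 4.} Changing $c$, we may assume that $\psi_i$ maps $\Z^n$ into the ring of integers $O_i$ of $K_i$. Let $V$ be the variety of the statement, set $F_i={\rm N}_{K_i/\Q}\circ\psi_i$, and let $\eta:{\rm Gal}(L/\Q)\to\Q/\Z$ be a faithful character. The cyclic algebras $(\eta,F_i)$ define elements of ${\rm Br}(V)$. Let $\Sigma$ be a finite set of places containing $\infty$, the primes that ramify in $L$ or occur in $c$, the primes $p\leqslant\sum[K_i:\Q]$, and the divisors of the indices $[O_i:\psi_i(\Z^n)]$.

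Suppose that a smooth, proper model of $V$ has an adelic point orthogonal to its Brauer group. By Harari's formal lemma (\cite{H}, Corollaire 2.6.1), after enlarging $\Sigma$ there are points $(x_v,z_v)\in V(\Q_v)$, for $v\in\Sigma$, such that
\begin{equation}\label{formal}
\sum_{v\in\Sigma}{\rm inv}_v(\eta,F_i(x_v))=0\quad\text{for all }i.
\end{equation}
Multiplying $x_p$ by a power of $p^{[L:\Q]}$, we may assume that $x_p\in\Z_p^n$. Choose $x_0\in\Z^n$ close to the $x_p$, and let $q$ be a product of high powers of the primes of $\Sigma$. Then $\psi_i(x)/\psi_i(x_p)$ is close to $1$ in $K_i\otimes\Q_p$ for all $x\equiv x_0\ ({\rm mod}\ q)$ and all primes $p\in\Sigma$.

Let $\ga_i$ be the part of $\psi_i(x_0)O_i$ above $\Sigma$. The maps $u\mapsto\psi_i(x_0+qu)\in\ga_i$ form a separated system. It is admissible: at $p\in\Sigma$ by construction, and at $p\notin\Sigma$ because the bad classes have density at most $\sum[K_i:\Q]/p<1$. Apply Theorem 3 with a small cone around $x_\infty$. We obtain $x=x_0+qu$ such that $\psi_i(x)O_i=\ga_i\pi_i\gp_i$, where $\gp_i$ is a prime not above $\Sigma$, and such that $(\eta,F_i(x))$ and $(\eta,F_i(x_v))$ have the same invariant at each $v\in\Sigma$.

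The norm of $\pi_i$ is a positive prime power congruent to $1$ modulo the conductor of $L$, so $\pi_i$ contributes nothing to the invariants of $(\eta,F_i(x))$. Thus these invariants vanish outside $\Sigma$, except perhaps at the prime below $\gp_i$. By (\ref{formal}) and reciprocity, they vanish there too. Hence $c\prod F_i(x)$ is everywhere a local norm from $L$, and Hasse's norm theorem gives a point of $V(\Q)$. \qed

\section{Construction of Salem polynomials}\label{construction}

Let $n\geqslant5$ be odd. To a polynomial $U\in\Z[X]$ of degree at most $n-3$, we associate
$$R_U(X)=(X^2-4)\bigl(X^{n-2}+U(X)\bigr)-1,\qquad S_U(X)=X^nR_U(X+X^{-1}).$$
Then $S_U(1)=-1$ and $S_U(-1)=1$. Polynomials of this shape were used in \cite{GM} to produce unramified Salem numbers. For $l\geqslant3$, set
$$\psi_l(U)=-R_U(\theta_l)=1+(4-\theta_l^2)\bigl(\theta_l^{n-2}+U(\theta_l)\bigr)\ \in\ \Z[\theta_l].$$

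\begin{lemma}\label{cone} There is a non-empty open cone $\mathcal C$ of real polynomials of degree $n-3$ with the following property. For all $U\in\mathcal C\cap\Z[X]$ of sufficiently large height, $S_U$ is a Salem polynomial, and $U(\theta_l)$ and $\psi_l(U)$ are totally positive for all $l\geqslant3$ with $\deg\Phi_l\leqslant2n+2$.
\end{lemma}

\noindent{\bf Proof.} Choose $\varepsilon>0$ such that the conjugates of these $\theta_l$ lie in $I=[-2+\varepsilon,2-\varepsilon]$. Let $U_*$ have degree $n-3$ and leading coefficient $-1$, with one root in $(-2,-2+\varepsilon)$ and $n-4$ distinct roots in $(2-\varepsilon,2)$. As $n$ is odd, $U_*$ is positive on $I$ and negative at $\pm2$. Let $\mathcal C$ be a small open cone around $U_*$.

For large $U\in\mathcal C$, a positive multiple of $R_U$ is close to $(X^2-4)U_*$ on $[-2,2]$. Hence $R_U<0$ on $I$, and $R_U$ has a root near each of the $n-3$ roots of $U_*$. Moreover $R_U$ is positive at two fixed points just inside $-2$ and $2$, whereas $R_U(\pm2)=-1$. This gives two more roots in $(-2,2)$. The last root is $>2$, since $R_U$ is monic and $R_U(2)<0$.

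If $R_U$ were reducible, one of its factors would have all its roots in $(-2,2)$. By Kronecker's theorem, it would vanish at some $\theta_l$ with $\deg\Phi_l\leqslant2n$, which is impossible as $R_U<0$ on $I$. So $R_U$ is irreducible, and $S_U$ is a Salem polynomial. \qed

\begin{lemma}\label{artin} If $y\in\Z[\theta_l]$ is totally positive and $y\equiv1\ ({\rm mod}\ \theta_l^2-4)$, then the ideal $(y)$ has trivial Artin symbol in $\Q(\zeta_l)/\Q(\theta_l)$.
\end{lemma}

\noindent{\bf Proof.} The discriminant of this quadratic extension is $(\theta_l^2-4)$, and it is the finite part of the conductor. Apply Artin reciprocity. \qed

\begin{lemma}\label{irreducible} For every prime number $p$, there is a monic, irreducible $R\in\F_p[X]$ of degree $n$ with $R\equiv-1\ ({\rm mod}\ X^2-4)$. If $n=5$ and $p\geqslant3$, there are at least three.
\end{lemma}

\noindent{\bf Proof.} The group $(\F_p[X]/(X^2-4))^\times$ has order $h=(p-1)^2$ if $p$ is odd, and $h=2$ if $p=2$. The $L$-function of a non-trivial character of this group has the form $1-\alpha u$, with $|\alpha|\leqslant\sqrt p$ (see \cite{Ro}, Chapter 4). Since $n$ is odd, proper powers of irreducible polynomials contribute at most $2p^{n/3}$ to the von Mangoldt sum in degree $n$. By orthogonality of characters, $n$ times the number of polynomials $R$ is therefore at least
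$$(p^n-2)/h-p^{n/2}-2p^{n/3}.$$
This is positive for $n\geqslant5$, and exceeds $10$ if $n=5$ and $p\geqslant3$. \qed

\begin{theo}\label{unlinked} Let $d\geqslant14$ with $d\equiv2\ ({\rm mod}\ 4)$. There exist infinitely many Salem polynomials $S$ of degree $d$, with $S(1)=-1$ and $S(-1)=1$, that are unlinked to all the $\Phi_l$ with $l\geqslant3$ and $\deg\Phi_l\leqslant d-6$.
\end{theo}

\noindent{\bf Proof.} Set $n=d/2$, and consider the affine maps $\psi_l:\Z^{n-2}\to\Z[\theta_l]$ for these values of $l$. The minimal polynomial of $\theta_l$ has degree at most $n-3$. So $\dot\psi_l$ has finite cokernel, and this minimal polynomial belongs to $\ker\dot\psi_l$ and to none of the other kernels. Hence the system is separated. By Lemma \ref{irreducible}, for every $p$ we can choose $U$ such that $R_U$ is irreducible modulo $p$. Then $R_U$ has no root in a field of degree less than $n$ over $\F_p$, so all the $\psi_l(U)$ are prime to $p$. Hence the system is admissible.

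Apply Theorem 3 with the cone of Lemma \ref{cone}, and with an integer $q$ divisible by all the $\theta_l^2-4$. We obtain infinitely many $U$ such that $S_U$ is a Salem polynomial and, for each $l$, the element $\psi_l(U)$ is totally positive and generates $\pi_l\gp_l$ with $\gp_l$ prime. Lemma \ref{artin} applies to $\pi_l$ and to $\psi_l(U)$. Therefore both $\pi_l$ and $\gp_l$ split in $\Z[\zeta_l]$. \qed

\section{Automorphisms of projective surfaces}\label{K3}

Let $T$ be an automorphism of a compact K\"ahler surface $\mathcal X$ whose dynamical degree is a Salem number $\alpha$, with minimal polynomial $S$ of degree $d$. The lattice $L=H^2(\mathcal X,\Z)/{\rm torsion}$ is unimodular, and the characteristic polynomial of $T^*$ on $L$ is $SC$, with $C$ a product of cyclotomic polynomials (see \cite{Mc1}, \S 3, and \cite{Ca}). The eigenvectors for $\alpha^{\pm1}$ span a hyperbolic plane in $H^{1,1}(\mathcal X,\R)$.

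Suppose that $\mathcal X$ is projective. Its N\'eron--Severi group has exactly one positive direction, and on the orthogonal complement $T^*$ preserves the positive definite form given by the Hodge decomposition. Hence $\alpha$ is an eigenvalue on the N\'eron--Severi group. It follows that $L_S$ lies in this group, and has signature $(1,d-1)$.

\begin{theo}\label{surfaces} Let $d\geqslant14$ with $d\equiv6\ ({\rm mod}\ 8)$. There exist infinitely many unramified Salem numbers of degree $d$ that are not the dynamical degree of any automorphism of a smooth complex projective surface with $b_2\leqslant2d-5$.
\end{theo}

\noindent{\bf Proof.} Let $S$ be as in Theorem \ref{unlinked}, and suppose that such an automorphism exists. Then $\deg C\leqslant d-5$. The factors $\Phi_l$ of $C$ with $l\geqslant3$ have even degree, hence degree at most $d-6$, so $S$ is unlinked to them. Proposition \ref{obstruction} gives $1\equiv d-1\ ({\rm mod}\ 8)$, a contradiction. \qed

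\medskip
A $K3$ surface has $b_2=22$, so the case $d=14$ gives Theorem 1.

\section{Salem numbers of degree 10}\label{10}

Schinzel's hypothesis asserts the following. Given finitely many irreducible polynomials in $\Z[t]$ with positive leading coefficients, such that no prime divides all the values of their product, there are infinitely many positive integers at which they all take prime values.

\begin{theo}\label{ten} Under Schinzel's hypothesis, there exist infinitely many unramified Salem numbers of degree $10$ that are not the dynamical degree of any automorphism of a non-projective $K3$ surface.
\end{theo}

\noindent{\bf Proof.} Take $n=5$ in \S\ref{construction}, and let $l$ run over the integers $\geqslant3$ with $\deg\Phi_l\leqslant12$. We first check that the maps $\psi_l$ form an admissible system. Suppose that $R_U$ is irreducible modulo $p$, and that a prime above $p$ divides $\psi_l(U)$. Its residue degree is then $5$, so $5$ divides $[\Q(\theta_l):\Q]$. Hence $l=11$ or $22$, and $R_U$ is congruent modulo $p$ to the minimal polynomial of $\theta_l$. For $p\geqslant3$, Lemma \ref{irreducible} allows us to avoid these two polynomials. For $p=2$, both reduce to $X^5+X^4+X^2+X+1$, which is not congruent to $1$ modulo $X^2$.

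Fix $U_1\in\mathcal C\cap\Z[X]$ of large height. Then $B_l=(4-\theta_l^2)U_1(\theta_l)$ is totally positive. Let $\Sigma$ be the set of primes that divide the norm of some $B_l$, or are at most $\sum_l[\Q(\theta_l):\Q]$. We choose $U_0$ such that, for all $l$, the element $A_l=\psi_l(U_0)$ is prime to $\Sigma$ and $A_l/B_l$ generates $\Q(\theta_l)$. The first condition holds on a coset of a sublattice of finite index, by admissibility. The map $U_0\mapsto A_l/B_l$ is affine, and the image of its linear part contains $1/U_1(\theta_l)$ and $\theta_l/U_1(\theta_l)$, so it lies in no proper subfield. Thus the second condition only excludes finitely many proper affine subspaces, and $U_0$ exists.

The polynomials $P_l(t)={\rm N}_{\Q(\theta_l)/\Q}(A_l+tB_l)$ are irreducible, with positive leading coefficients. Their product has no fixed prime divisor $p$: for $p\in\Sigma$ take $t=0$, and for $p\notin\Sigma$ the product is a non-zero polynomial of degree $<p$ modulo $p$. By Schinzel's hypothesis, there are infinitely many $t>0$ such that all the $\psi_l(U_0+tU_1)=A_l+tB_l$ are prime elements. For large $t$, Lemmas \ref{cone} and \ref{artin} show that $S=S_{U_0+tU_1}$ is an unramified Salem polynomial, unlinked to all these $\Phi_l$.

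Suppose that its Salem number is the dynamical degree of an automorphism $T$ of a non-projective $K3$ surface. If $T^*$ acted on $H^{2,0}$ by a root of unity, then $L_S$ would be orthogonal to $H^{2,0}$. The surface would then carry a line bundle of positive square, and be projective. So $L_S\otimes{\bf C}$ contains $H^{2,0}\oplus H^{0,2}$, and $L_S$ has signature $(3,7)$. Since $\deg C=12$, this contradicts Proposition \ref{obstruction}. \qed

\medskip
In this last proof, three variables map to fields of degree up to six. The system is therefore not separated, and Theorem 3 cannot replace Schinzel's hypothesis.

\end{document}
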